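\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Integrability of generalized twistor spaces]{A short proof of the integrability
theorem for twistor spaces of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Davidov--Mushkarov integrability theorem for the twistor space of generalized
complex structures is deduced from a single formula for the Courant tensor and two
elementary lemmas of linear algebra.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 53C28, 53D18,
53C15.

\vspace{0.1cm} \noindent {\it Key words: generalized complex structures, twistor
spaces, Courant tensor}
\end{abstract}

\maketitle

\section{Introduction}

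Generalized complex geometry, founded by N. Hitchin \cite{Hit} and M. Gualtieri
\cite{Gu}, treats complex and symplectic structures on a manifold $N$ as special complex
structures on the bundle $TN\oplus T^{\ast}N$. Their integrability is expressed through
the bracket of T. Courant \cite{Cou}.

J. Davidov and O. Mushkarov \cite{DM} carried the twistor construction over to this
setting. To a $2n$-manifold $M$ with a torsion-free connection they attached a twistor
space $\mathcal G$ with two generalized almost complex structures $\mathcal J_1$ and
$\mathcal J_2$, modelled on those of M. Atiyah, N. Hitchin and I. Singer \cite{AHS} and
of J. Eells and S. Salamon \cite{ES}. They proved that $\mathcal J_1$ is integrable
exactly when $n=1$ or the connection is flat, and that $\mathcal J_2$ is not integrable
for any connection. Their proof finds all components of the Nijenhuis tensors from six
lemmas on brackets and Lie derivatives of lifted fields. To obtain flatness, it invokes a
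curvature theorem of N. O'Brian and J. Rawnsley \cite{OR} and then treats even and odd
$n$ separately.

Related twistor spaces have been studied by Davidov and Mushkarov \cite{DM2}, R.
Pantilie \cite{Pan}, G. Deschamps \cite{De1,De2} and Davidov \cite{Dav}. The arguments
closest to ours are those of Deschamps, who gives shorter derivations of the curvature
condition in the Riemannian and quaternionic cases \cite[Lemme technique A]{De1},
\cite[Theorem A]{De2}. These also compute the Nijenhuis tensor one component at a time,
from the brackets of lifted fields.

The purpose of this paper is to give a simpler proof of the whole theorem of \cite{DM}.
We evaluate the Courant tensor on arbitrary sections of the $+i$-eigenbundle, using the
connection pulled back to $\mathcal G$. One short computation
(Proposition~\ref{formula}) then covers all components of both structures. It needs no
coordinates, adapted frames or bracket formulas for lifts, and it does not use the
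integrability of the complex structure on the fibres. Flatness is obtained from
structures that are symplectic on a four-dimensional subspace. Letting the symplectic
form vary removes both the appeal to \cite{OR} and the parity cases.

Several ingredients are borrowed. Formula (\ref{courant}) goes back to Courant
\cite{Cou}. Differentiating the tautological endomorphism with the pulled-back connection,
as in (\ref{taut}) and Lemma~\ref{F}, is a standard device of ordinary twistor theory;
see \cite{OR,Gi,CGR}. Testing the curvature on structures of symplectic type is an idea
of \cite{DM}, and Proposition~\ref{criterion} is the complex form of the curvature
condition found there. No result of these papers is assumed below.

\section{Generalized complex structures}

Throughout, linear and bilinear maps are extended complex-linearly, and $\cyc$ denotes
the sum over the cyclic permutations of the indices $1,2,3$.

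Let $V$ be a real vector space of dimension $2n>0$, with a basis $\{e_j\}$ and dual basis
$\{e^j\}$. We give $V\oplus V^{\ast}$ the metric
$\la X+\eta,Y+\zeta\ra=\frac12(\eta(Y)+\zeta(X))$ and the {\it canonical orientation}
$e_1\wedge\dots\wedge e_{2n}\wedge e^1\wedge\dots\wedge e^{2n}$. The projection onto $V$
is denoted by $\rho$.

A {\it generalized complex structure} on $V$ is a skew-symmetric endomorphism $J$ of
$V\oplus V^{\ast}$ with $J^2=-Id$. Its $+i$-eigenspace $L_J$ is the image of $J+i$ and
satisfies $L_J=L_J^{\perp}$. The bases of the form $A_1,JA_1,\dots,A_{2n},JA_{2n}$ orient
$V\oplus V^{\ast}$, and $G(V)$ denotes the set of those $J$ for which this orientation is
the canonical one. It is an open subset of $O(2n,2n)/U(n,n)$, of dimension $4n^2-2n>0$.
Its tangent space at $J$ consists of the skew-symmetric endomorphisms $U$ with $UJ=-JU$.

\vspace{0.1cm}

\noindent {\bf Example}. A complex structure $K$ on $V$ gives the structure
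$J_K=K\oplus(-K^{\ast})$. A symplectic form $\omega$, viewed as the map
$X\mapsto\omega(X,\cdot)$, gives the structure
$S_{\omega}(X+\eta)=\omega(X)-\omega^{-1}(\eta)$. On a plane with $Ke_1=e_2$ and
$\omega=e^1\wedge e^2$, these induce the orientations of the bases $e_1,e_2,e^1,e^2$ and
$e_1,e^2,e_2,-e^1$. The first is canonical and the second is not. Orientations multiply
under direct sums, so two symplectic planes together give the canonical one. Hence, if
$V=W\oplus W'$ with $\dim W=4$, then
\begin{equation}\label{test}
S_{\omega}\oplus J_K\in G(V)
\end{equation}
for every symplectic form $\omega$ on $W$ and every complex structure $K$ on $W'$.

\begin{lemma}\label{plane}
If $\dim V=2$ and $J\in G(V)$, then $\dim_{\mathbb C}\rho(L_J)\leq 1$.
\end{lemma}

\begin{proof}
Since $J$ is skew-symmetric, $\rho(Je^1)=ce_2$ and $\rho(Je^2)=-ce_1$ for some
$c\in\mathbb R$. Then
$$
e^1\wedge Je^1\wedge e^2\wedge Je^2=-c^2\,e_1\wedge e_2\wedge e^1\wedge e^2,
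$$
so the orientation condition forces $c=0$. Thus $\rho$ kills the non-zero element
$(J+i)e^1$ of the two-dimensional space $L_J$.
\end{proof}

An endomorphism $r$ of $V$ acts on $V\oplus V^{\ast}$ by $r(Z+\eta)=rZ-\eta\circ r$.

\begin{lemma}\label{rigid}
Let $\dim V\geq 4$, $X,Y\in V$ and $r\in \mathrm{End}(V)$. Suppose that
$rL_J\subset L_J$ for every $J\in G(V)$ such that $X,Y\in\rho(L_J)$. Then $r=0$.
\end{lemma}

\begin{proof}
Given $Z\in V$, choose a four-dimensional subspace $W$ containing $X,Y,Z$, and let $J$ be
any of the structures (\ref{test}). For $u\in W$ we have $u-iJu=u-i\omega(u)\in L_J$, so
$X,Y\in\rho(L_J)$. Hence $r$ preserves $L_J$ and, being real, commutes with $J$. It
therefore preserves $W=V\cap JV^{\ast}$, and the identity $Jru=rJu$ gives
$$
\omega(ru,v)+\omega(u,rv)=0,\qquad u,v\in W.
$$
The symplectic forms span $\Lambda^2W^{\ast}$, so $ru\wedge v+u\wedge rv=0$ for all
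$u,v\in W$. Take a basis $e_1,\dots,e_4$ of $W$ and put $u=e_j$, $v=e_k$. For distinct
$j,k,l$, the coefficients of $e_l\wedge e_k$ and $e_j\wedge e_k$ yield
$$
e^l(re_j)=0,\qquad e^j(re_j)+e^k(re_k)=0.
$$
So $r|W$ is diagonal, and any two of its four diagonal entries have sum zero. It follows
that $r|W=0$, and in particular $rZ=0$.
\end{proof}

A {\it generalized almost complex structure} on a manifold $N$ is a smooth field of
generalized complex structures on its tangent spaces. It is {\it integrable} if the
sections $a_j=\xi_j+\theta_j$ of its $+i$-eigenbundle $\mathcal E$ (here $\xi_j$ is a
complex vector field and $\theta_j$ a complex $1$-form) are closed under the Courant
bracket
$$
[a_1,a_2]=[\xi_1,\xi_2]+\mathcal L_{\xi_1}\theta_2-\mathcal L_{\xi_2}\theta_1
-\tfrac12 d\big(\theta_2(\xi_1)-\theta_1(\xi_2)\big).
$$
As $\mathcal E=\mathcal E^{\perp}$, this means that the {\it Courant tensor}
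$T(a_1,a_2,a_3)=2\la[a_1,a_2],a_3\ra$ vanishes on all local sections of $\mathcal E$. For
such sections $\theta_j(\xi_k)=-\theta_k(\xi_j)$. Hence the last term of the bracket is
$d(\theta_1(\xi_2))$, and expanding the two Lie derivatives gives
\begin{equation}\label{courant}
T(a_1,a_2,a_3)=\cyc\big\{\xi_1(\theta_2(\xi_3))+\theta_1([\xi_2,\xi_3])\big\}.
\end{equation}

\section{The twistor space and its Courant tensors}

We recall the construction of \cite{DM}. Let $\nabla$ be a torsion-free connection on a
$2n$-manifold $M$, with curvature $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$. The {\it
twistor space} is the bundle $\pi:\mathcal G\to M$ with fibres $G(T_pM)$. Parallel
transport splits $T\mathcal G$ into horizontal and vertical subbundles $\mathcal H$ and
$\mathcal V$, and $T^{\ast}\mathcal G=\mathcal H^{\ast}\oplus\mathcal V^{\ast}$ splits
accordingly. For $J\in\mathcal G$ and $p=\pi(J)$, the horizontal lift
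$$
A=X+\eta\ \longmapsto\ A^h=X^h+\pi^{\ast}\eta
$$
identifies $T_pM\oplus T_p^{\ast}M$ with $\mathcal H_J\oplus\mathcal H_J^{\ast}$. The
structures $\mathcal J_{\alpha}$, $\alpha=1,2$, are defined at $J$ by
$$
\mathcal J_{\alpha}A^h=(JA)^h,\qquad \mathcal J_{\alpha}U=(-1)^{\alpha+1}J\circ U,\qquad
(\mathcal J_{\alpha}\varphi)(U)=-\varphi(\mathcal J_{\alpha}U),
$$
where $U\in\mathcal V_J$ and $\varphi\in\mathcal V_J^{\ast}$.

\vspace{0.1cm}

{\it Notation}. The bundle $\pi^{\ast}(TM\oplus T^{\ast}M)$ carries the tautological
endomorphism $\Phi$, whose value at $J$ is $J$. Let $L$ be its $+i$-eigenbundle, with
fibres $L_J$. Let $F_{\alpha}\subset T\mathcal G\otimes\mathbb C$ be the sum of
$\mathcal H\otimes\mathbb C$ and the $+i$-eigenbundle of $\mathcal J_{\alpha}|\mathcal V$.
A form $\varphi\in\mathcal V^{\ast}\otimes\mathbb C$ satisfies
$\mathcal J_{\alpha}\varphi=i\varphi$ exactly when it vanishes on $F_{\alpha}$. Therefore
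the $+i$-eigenbundle $\mathcal E_{\alpha}$ of $\mathcal J_{\alpha}$ consists of the
elements
\begin{equation}\label{eigen}
a=\xi+\pi^{\ast}\eta+\varphi\quad\text{with}\quad \xi\in F_{\alpha},\quad
A:=\pi_{\ast}\xi+\eta\in L,\quad \varphi|F_{\alpha}=0.
\end{equation}
For a section $a_j$ of $\mathcal E_{\alpha}$ we write $\xi_j,\eta_j,\varphi_j,A_j$ for
these data and set $X_j=\pi_{\ast}\xi_j=\rho(A_j)$. Thus $X_j$, $\eta_j$ and $A_j$ are
sections of pulled-back bundles over $\mathcal G$. They need not come from sections over
$M$.

We denote the pulled-back connections again by $\nabla$. Torsion and curvature commute
with pull-back, so for any vector fields $\xi,\xi'$ on $\mathcal G$
\begin{align}
\pi_{\ast}[\xi,\xi']&=\nabla_{\xi}\,\pi_{\ast}\xi'-\nabla_{\xi'}\,\pi_{\ast}\xi,
\label{tors}\\
\nabla_{[\xi,\xi']}&=[\nabla_{\xi},\nabla_{\xi'}]+R(\pi_{\ast}\xi,\pi_{\ast}\xi').
\label{curv}
\end{align}
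Moreover, if $\xi^v$ is the vertical part of $\xi$, then
\begin{equation}\label{taut}
\nabla_{\xi}\Phi=\xi^v.
\end{equation}
Indeed, $\Phi$ is parallel along horizontal curves by the definition of $\mathcal H$,
while along a fibre $\nabla$ is ordinary differentiation.

\begin{lemma}\label{F}
A complex tangent vector $\xi$ at $J\in\mathcal G$ lies in $F_1$ if and only if
$\nabla_{\xi}A\in L_J$ for every local section $A$ of $L$.
\end{lemma}

\begin{proof}
Put $U=\xi^v$. Differentiating $\Phi A=iA$ and using (\ref{taut}), we get
$(J-i)\nabla_{\xi}A=-UA$. So the second condition says that $UL_J=0$, that is,
$U(J+i)=0$. Since $UJ=-JU$, this is the equation $JU=iU$ defining $F_1$.
\end{proof}

\begin{prop}\label{formula}
For $\alpha=1,2$ and any local sections $a_1,a_2,a_3$ of $\mathcal E_{\alpha}$,
\begin{equation}\label{main}
T(a_1,a_2,a_3)=\cyc\big\{2\la\nabla_{\xi_1}A_2,A_3\ra+\varphi_1([\xi_2,\xi_3])\big\}.
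\end{equation}
\end{prop}

\begin{proof}
Substitute $\theta_j=\pi^{\ast}\eta_j+\varphi_j$ in (\ref{courant}). The functions
$\varphi_j(\xi_k)$ vanish identically by (\ref{eigen}), so the forms $\varphi_j$
contribute only $\cyc\varphi_1([\xi_2,\xi_3])$. By (\ref{tors}), the forms
$\pi^{\ast}\eta_j$ contribute
$$
\cyc\big\{(\nabla_{\xi_1}\eta_2)(X_3)+\eta_2(\nabla_{\xi_1}X_3)
+\eta_1(\nabla_{\xi_2}X_3)-\eta_1(\nabla_{\xi_3}X_2)\big\}.
$$
The second and fourth terms cancel in the cyclic sum. After a cyclic shift of the third,
what remains is
\[
\cyc\big\{(\nabla_{\xi_1}\eta_2)(X_3)+\eta_3(\nabla_{\xi_1}X_2)\big\}
=\cyc 2\la\nabla_{\xi_1}A_2,A_3\ra. \qedhere
\]
\end{proof}

\begin{prop}\label{criterion}
The structure $\mathcal J_1$ is integrable if and only if
\begin{equation}\label{cond}
R(X,Y)L_J\subset L_J\quad\text{for all } J\in\mathcal G \text{ and } X,Y\in\rho(L_J).
\end{equation}
\end{prop}

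\begin{proof}
For $\alpha=1$ the terms $\la\nabla_{\xi_1}A_2,A_3\ra$ in (\ref{main}) vanish, by
Lemma~\ref{F} and the isotropy of $L$. Hence $T=0$ provided that $[\xi_2,\xi_3]\in F_1$
for all sections $a_2,a_3$ of $\mathcal E_1$. This condition is also necessary, since we
may take $a_1=\varphi_1$ to be any form annihilating $F_1$, and then
$T(a_1,a_2,a_3)=\varphi_1([\xi_2,\xi_3])$.

If $A$ is a section of $L$, then so is $[\nabla_{\xi_2},\nabla_{\xi_3}]A$, by
Lemma~\ref{F}. By (\ref{curv}) and the same lemma, $[\xi_2,\xi_3]$ therefore lies in
$F_1$ at $J$ if and only if $R(X_2,X_3)L_J\subset L_J$. Finally, the values of $X_2$ and
$X_3$ at $J$ range over all of $\rho(L_J)$.
\end{proof}

\section{The integrability theorem}

\begin{tw}[Davidov--Mushkarov \cite{DM}]\label{thm}
For a torsion-free connection $\nabla$ on a manifold $M$ of dimension $2n$, the
structures $\mathcal J_1$ and $\mathcal J_2$ on $\mathcal G$ have the following
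properties.
\begin{enumerate}
\item[$(i)$] For $n=1$, $\mathcal J_1$ is integrable.
\item[$(ii)$] For $n\geq 2$, $\mathcal J_1$ is integrable if and only if $R=0$.
\item[$(iii)$] For every $n$, $\mathcal J_2$ is not integrable.
\end{enumerate}
\end{tw}

\begin{proof}
$(i)$ By Lemma~\ref{plane}, any two vectors $X,Y\in\rho(L_J)$ are linearly dependent. So
$R(X,Y)=0$ and (\ref{cond}) holds.

\vspace{0.1cm}

$(ii)$ If $R=0$, then (\ref{cond}) holds. Conversely, (\ref{cond}) shows that for any
$X,Y\in T_pM$ the endomorphism $r=R(X,Y)$ satisfies the hypothesis of Lemma~\ref{rigid}.
Hence $R=0$.

\vspace{0.1cm}

$(iii)$ Fix $J\in\mathcal G$. The fibres have positive dimension, so $F_2$ has a local
vertical section $U$ with $U_J\neq 0$. This vector is not in $F_1$, because
$\mathcal J_1U=-iU$. By Lemma~\ref{F} and the equality $L=L^{\perp}$, there are local
sections $A_2,A_3$ of $L$ with $\la\nabla_UA_2,A_3\ra\neq 0$ at $J$. Apply (\ref{main}) to
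the sections $U,A_2^h,A_3^h$ of $\mathcal E_2$. Here $A_1$ and all $\varphi_j$ vanish
identically, so at $J$
\[
T(U,A_2^h,A_3^h)=2\la\nabla_UA_2,A_3\ra\neq 0. \qedhere
\]
\end{proof}

\vspace{0.1cm}

\noindent {\bf Remarks.} {\bf 1}. The definition of $\mathcal J_{\alpha}$ makes sense for
a connection with arbitrary torsion $\tau(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$. Then only
(\ref{tors}) changes, and (\ref{main}) acquires the extra term
$-\cyc\eta_1(\tau(X_2,X_3))$. This term vanishes if $n=1$, by Lemma~\ref{plane}, and also
if $A_1=0$. So parts $(i)$ and $(iii)$ hold for every linear connection, and for
$n\geq 2$ the integrability of $\mathcal J_1$ still implies $R=0$.

\noindent {\bf 2}. In fact, for $n\geq 2$ and an arbitrary connection, $\mathcal J_1$ is
integrable if and only if $R=0$ and $\tau=0$. It remains to see that integrability forces
$\tau=0$. Taking $\varphi_j=0$, we get $\cyc\eta_1(\tau(X_2,X_3))=0$ for all
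$A_1,A_2,A_3\in L_J$. Let $J$ be as in (\ref{test}), and let $A_j=X_j-i\omega(X_j)$ with
$X_j\in W$ for $j=2,3$. The choice $A_1=\eta-iJ\eta$, with $\eta$ any real form vanishing
on $W$, shows that $\tau(W,W)\subset W$. The choice $A_1=X_1-i\omega(X_1)$, with
$X_1\in W$ and $\omega$ varying, then gives $\cyc X_1\wedge\tau(X_2,X_3)=0$. In a basis of
$W$ this reads $\tau^m_{kl}=0$ and $\tau^k_{kj}+\tau^l_{lj}=0$ for distinct $j,k,l,m$
(no summation). As in Lemma~\ref{rigid}, $\tau$ vanishes on $W$. Since $W$ is an arbitrary
four-dimensional subspace, $\tau=0$.

\end{document}
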